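\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\tO}{\widetilde O}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\tTh}{\widetilde\Theta}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\clm}[2]{\medskip\noindent(#1) \emph{#2}\medskip}

\title{On the tree-width of minor-free graphs\\ with no large induced wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aboulker, Adler, Kim, Sintiari and Trotignon proved that a $K_t$-minor-free graph of large enough tree-width contains a $(k\times k)$-wall, or the line graph of one, as an induced subgraph. We prove that tree-width $(k+t)^{2+o(1)}$ is enough. The exponent $2$ is optimal. For $k=t$, the best earlier bound was $k^{12+o(1)}$, and it gave only an induced grid minor.

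The main step shows that a $K_t$-minor-free graph of tree-width $w\ge t^{2+\eps}$ has an induced subgraph of maximum degree at most $6$ and tree-width $w^{1-o(1)}$. Here too the exponent $2$ cannot be lowered.
\end{abstract}

\section{Introduction}

Graphs are finite, and simple unless we call them multigraphs. A \emph{$k$-wall} is a subdivision of the elementary $(k\times k)$-wall, the part of the hexagonal grid with $k$ horizontal and $k$ vertical paths. A graph is \emph{chordless} if none of its cycles has a chord. A \emph{homogeneous $k$-wall} is a $k$-wall or the line graph of a chordless $k$-wall.

In their study of even-hole-free graphs, Aboulker, Adler, Kim, Sintiari and Trotignon~\cite{AAKST} proved an induced grid theorem: for every graph $H$, every $H$-minor-free graph of large enough tree-width contains a homogeneous $k$-wall as an induced subgraph. Let $f(t,k)$ be the least tree-width that suffices for $H=K_t$. It then suffices for every $H$ on $t$ vertices. We study the growth of $f$.

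\paragraph{Background.}
The proof in~\cite{AAKST} starts from a theorem of Fomin, Golovach and Thilikos~\cite{FGT}, whose constant comes from the structure theory of graph minors. It ends with a Ramsey argument that is exponential in $k$. Korhonen~\cite{Kor} proved the analogous theorem for bounded degree, and Bonnet~\cite{Bon} extended both to excluded topological minors.

The closest quantitative work is by Campbell et al.~\cite{Camp}. They showed that a grid minor of side $t(2k+1)$ forces a $K_t$ minor or the $(k\times k)$-grid as an induced minor. With Hajiaghayi's recent improvement~\cite{Haj} of the grid theorem of Chuzhoy and Tan~\cite{CT}, tree-width $(tk)^{6+o(1)}$ therefore forces one of these outcomes. With the grid theorem for minor-free graphs of Gorsky, Stamoulis, Thilikos and Wiederrecht~\cite{GSTW}, so does tree-width $O(t^3k+t^{2304})$. For fixed $k$, Campbell et al.\ conjectured a bound linear in $t$. Dallard, Gollin and Munaro~\cite{DGM} confirmed this for even-hole-free graphs.

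\paragraph{Our contributions.}

\begin{theorem}\label{t:main}
For every $\eps>0$ there is a constant $C$ such that, for all $t,k\ge2$,
\[f(t,k)\le C\bigl(t^2+k\min\{k,t^2\}\bigr)^{1+\eps}.\]
In particular, $f(t,k)\le(k+t)^{2+o(1)}$.
\end{theorem}

It rests on the following reduction to bounded degree.

\begin{theorem}\label{t:sparse}
For every $\eps>0$ there is $w_0$ such that every $K_t$-minor-free graph of tree-width $w\ge\max\{w_0,t^{2+\eps}\}$ has an induced subgraph of maximum degree at most $6$ and tree-width at least $w^{1-\eps}$.
\end{theorem}

The exponent $2$ is optimal in both theorems.

\begin{proposition}\label{p:lower}
For all large enough $t$ and $k$, we have $f(t,k)=\Omega(tk)$. If moreover $k\le t$, then some $K_t$-minor-free graph has tree-width $\Omega(tk)$, while all its induced subgraphs of maximum degree at most $6$ have tree-width $O(k^2)$.
\end{proposition}

Hence $f(k,k)=k^{2+o(1)}$: this much tree-width forces a $K_k$ minor or an induced homogeneous $k$-wall, and no smaller power does. When $t$ and $k$ are far apart our bounds do not match; see Section~\ref{s:open}.

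The central new argument is in Section~\ref{s:fold}. It turns about $W$ suitably placed local non-planarities into a clique minor of order $W^{1/2-o(1)}$, by repeatedly folding a family of paths. We also replace the Ramsey argument of~\cite{AAKST} by a construction that loses only a logarithmic factor (Lemma~\ref{l:homog}). Together with~\cite{Camp,GSTW}, that lemma gives $f(t,k)=O(t^3k\log k+t^{2304})$, which is better than Theorem~\ref{t:main} when $t$ is fixed.

Several ideas come from elsewhere. We work with the path-of-sets systems of Chekuri and Chuzhoy~\cite{CC16,Chu}, and the use of trees with many leaves follows Leaf and Seymour~\cite{LS}. The clustering in Section~\ref{s:sub} is a version of the expander hierarchy of Goranci, R\"acke, Saranurak and Tan~\cite{GRST}. Embedding a minor by random paths and the local lemma follows Korhonen and Lokshtanov~\cite{KL}. Lemma~\ref{l:route} adapts Robertson and Seymour's rerouting onto a clique minor~\cite{RS13}. Lowering degrees by contracting and uncontracting is due to Korhonen~\cite{Kor}; see also~\cite{BHKM}.

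\paragraph{Structure of the paper.}
Section~\ref{s:not} fixes notation and states the results we use. Section~\ref{s:sub} proves a dichotomy for subcubic graphs, and Section~\ref{s:fold} uses it to build clique minors. Theorem~\ref{t:sparse} is proved in Section~\ref{s:deg}. Theorem~\ref{t:main} and Proposition~\ref{p:lower} are proved in Section~\ref{s:wall}. Section~\ref{s:open} discusses what remains open.

\section{Notation}\label{s:not}

Throughout, $\eps>0$ is small and fixed, and $W$ is large enough in terms of $\eps$. The symbols $\tO$, $\tOm$ and $\tTh$ hide powers of $\log W$ whose exponents depend only on $\eps$. These exponents may grow from one round of a construction to the next, as long as the number of rounds depends only on $\eps$. We omit the rounding of large numbers. A \emph{model} of a minor consists of disjoint connected \emph{branch sets} with the required adjacencies.

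A \emph{piece} is a graph $C$ with a set $Y$ of half-edges, called \emph{ports}, such that each vertex is incident with at most three edges and ports in total. Inside a larger graph, edges leaving $C$ serve as ports. A vertex set \emph{contains} a port if it contains its end. For $X\subseteq V(C)$ and $T\subseteq Y$, let $T(X)$ be the set of ports of $T$ contained in $X$, and let $\delta(X)$ be the number of edges of $C$ with exactly one end in $X$. The set $T$ is \emph{$\alpha$-linked}, where $\alpha\le1$, if
\[\delta(X)\ge\alpha\min\{|T(X)|,|T\sm T(X)|\}\qquad\text{for all }X.\]
We use the same terms after contracting edges. In a piece, edge-disjoint paths joining distinct ports are vertex-disjoint.

A model is \emph{rooted} if every branch set contains a port. A set $T$ of ports is \emph{flexible} if every subcubic graph with vertex set $T$ has a model in which the branch set of each $y\in T$ contains $y$.

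A \emph{link of width $W$} is a piece whose ports form two disjoint sets $A,B$ of size $W$, such that any $S\subseteq A$ and $T\subseteq B$ of equal size are joined by $|S|$ disjoint paths. In a link, $A\cup B$ is $\frac12$-linked. A \emph{chain of length $\ell$} consists of disjoint links $(C_i,A_i,B_i)$, $1\le i\le\ell$, of the same width, with $B_i$ and $A_{i+1}$ identified as a set of edges. This is a path-of-sets system with the connecting paths absorbed into the sets.

\begin{theorem}[Chekuri and Chuzhoy~\cite{CC15}; Chuzhoy {\cite[Theorem 2.12, Corollary 3.2]{Chu}}]\label{t:cc}
There is a constant $c_0$ such that, for all $w,\ell\ge2$ and $u\ge1$:
\begin{enumerate}
\item[(i)] A graph of tree-width $w$ has a subcubic topological minor with $O(w^4\log^{c_0}w)$ vertices and tree-width $\Omega(w/\log^{c_0}w)$.
\item[(ii)] A graph of tree-width $w$ contains a chain of length $\ell$ and width $\lfloor\Omega(w/(\ell\log w)^{c_0})\rfloor$.
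\item[(iii)] Let $A,B$ be disjoint sets of ports of a piece, with $A\cup B$ $1$-linked and $|A|=|B|\ge u\ell^{c_0}$. Then the piece contains a chain of length $\ell$ and width $u$ with $A_1\subseteq A$ and $B_\ell\subseteq B$.
\end{enumerate}
\end{theorem}

By (i) and (ii), a graph of large tree-width $w$ contains a subdivision of a chain of length $\log^3w$ and width $W=\tOm(w)$ that has at most $W^5$ vertices.

We use two standard forms of the flow--cut theorem. Congestion is the largest ratio of load to capacity.

\begin{theorem}[Leighton and Rao~\cite{LR}; Feige, Hajiaghayi and Lee~\cite{FHL}]\label{t:flow}\leavevmode
\begin{enumerate}
\item[(i)] Let a multigraph have $m$ edges, loops allowed, and conductance at least $\varphi$. Any demands whose total at each vertex is at most its degree can be routed fractionally, with edge congestion $O(\varphi^{-1}\log m)$, on paths of length $O(\varphi^{-1}\log m)$.
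\item[(ii)] Let $Z$ be a vertex set in a graph with vertex capacities. Suppose that for every partition $(X,N,X')$ of the vertices with no edge between $X$ and $X'$, the capacity of $N$ is at least $\beta\min\{|Z\sm X|,|Z\sm X'|\}$. Then a demand of $1/|Z|$ between every two vertices of $Z$ can be routed with congestion $O(\beta^{-1}\log|Z|)$.
\end{enumerate}
\end{theorem}

\section{Subcubic graphs}\label{s:sub}

A \emph{window of order $x$} from $A$ to $B$ is a model of the $(x\times x)$-grid in which each branch set of the first column contains a port of $A$, and each branch set of the last column contains a port of $B$.

\begin{theorem}\label{t:dich}
Let $(G,A,B)$ be a link of width $W$ with at most $W^5$ vertices. Let $x\ge1$ and $M=\lfloor W^{1-\eps}/x\rfloor$. Then $G$ contains $M$ disjoint windows of order $x$ from $A$ to $B$, or each of $A$ and $B$ contains a flexible set of size $M$.
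\end{theorem}

We need three lemmas. Let $C$ be a piece whose port set $Y$ is $\alpha$-linked. A set $X\subseteq V(C)$ is \emph{light} if $|Y(X)|\le|Y|/2$, in which case $|Y(X)|\le\delta(X)/\alpha$. A set $I\subseteq Y$ is \emph{free} if $|I(X)|\le\delta(X)$ for all light $X$. Free sets are $1$-linked.

\begin{lemma}\label{l:free}\leavevmode
\begin{enumerate}
\item[(i)] If $S,T\subseteq Y$ are disjoint and have size at least $s$, then some free set consists of $\lfloor\alpha s/5\rfloor$ ports from each.
\item[(ii)] Let $y\in Y$ and $1\le j\le\alpha|Y|/30$. There is a family $\mathcal Z(y,j)$ of at most $16^j$ sets of at most $2j/\alpha$ ports with the following property. If $X$ is connected and light, contains $y$, and has $\delta(X)\le j$, then $Y(X)$ lies in a member of the family.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $I$ be free with $|I|\le2\alpha s/5$. Call a light set $X$ tight if $\delta(X)=|I(X)|$. A tight set contains at most $|I|/\alpha\le|Y|/4$ ports. So the union of two tight sets is light, and it is tight by submodularity of $\delta$. Hence all tight sets together contain at most $|I|/\alpha$ ports. Any other port outside $I$ can be added to $I$. Fewer than $s$ ports are excluded, so we can add ports of $S$ and $T$ alternately.

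(ii) By (i) there is a free set $I$ with $|I|>2j$. Attach its ports to a new vertex $z$, and let $v$ be the end of $y$. Now at most $2j$ edges leave $X$. So $X$ lies in the $v$-side $X^*$ of an important $(v,z)$-cut of size at most $2j$, and there are at most $4^{2j}$ such cuts~\cite[Chapter 8]{Book}. The set $X^*$ is light, since otherwise its complement is light and $|I|\le|I(X^*)|+\delta(X^*)\le2j$. Take the sets $Y(X^*)$.
\end{proof}

\begin{lemma}\label{l:local}
There is a constant $c$ such that the following holds for $\tau\ge3$ and $x\ge1$. Let $A,B$ be disjoint sets of ports of a piece, with $A\cup B$ $1$-linked and $|A|=|B|\ge x\tau^c$. Then the piece has a rooted model of $K_\tau$ or a window of order $x$ from $A$ to $B$.
\end{lemma}

\begin{proof}
We may assume $x\ge2$. Theorem~\ref{t:cc}(iii) gives a chain of length $3\tau$ and width $u=24\tau^4x$, which we split into consecutive triples. A \emph{comb} consists of $\tau$ disjoint paths through the first two links of a triple, and a connected set in these links that is disjoint from the paths and adjacent to each. If every triple has a comb, join the paths through the third links. This gives a model of $K_{\tau,\tau}$ with one side rooted, and so a rooted $K_\tau$. Assume therefore that the links $C_1,C_2$ of some triple contain no comb.

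Take $u$ disjoint paths through $C_1$. Call two of them adjacent if a path of $C_1$ joins them without meeting the others. This defines a connected graph, in which we choose a connected set $S$ of $u/2$ paths. Since $A_2$ is $\frac12$-linked, $C_2$ contains a family $\mathcal Q$ of $u/4$ disjoint paths from the ports of $S$ to other ports of $A_2$. Extend the $u$ paths through $C_2$, using as few edges outside $\mathcal Q$ as possible, and call the results \emph{rows}. A \emph{rung} is a subpath of $\mathcal Q$ that has both ends on rows, and has no edge or inner vertex on a row.

No rung has both ends on one row, and two rungs between the same two rows occur in the same order on both. Otherwise we could reroute the rows along these rungs. This would drop an edge outside $\mathcal Q$, because $\mathcal Q$ contains no cycle.

Let $F$ be the graph on the rows whose edges come from rungs and from adjacency in $C_1$. It is connected. It has no subtree with $\tau$ leaves, as that would give a comb. So its degrees are below $\tau$, and $|N_F(S)|<\tau$. It has at most $\tau^3$ vertices of degree at least $3$, since otherwise it has $\tau$ disjoint claws, and these extend to a spanning tree with more than $\tau$ leaves. Let $Z$ consist of these vertices and $N_F(S)$.

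At most $4\tau^4x$ rows are within distance $x$ of $Z$. So at least $2\tau^4x$ paths of $\mathcal Q$ start farther away. Each traces a walk in $F$ that reaches $Z$. Just before it first does so, it traverses an $x$-vertex path of $F\sm Z$ with an end adjacent to $Z$, and there are at most $2\tau^4$ such paths. We thus obtain rows $P_1,\dots,P_x$ and $x$ disjoint paths from $P_1$ to $P_x$ that use only these rows and rungs between consecutive ones. Choose such $x$ paths with the fewest rungs, each meeting $P_1$ and $P_x$ only at its ends.

A \emph{dip at level $i$} is a subpath of one of them that takes a rung from $P_i$ to $P_{i+1}$, follows $P_{i+1}$, and takes a rung back. Suppose there is one, with $i$ minimal and with ends $v,v'$. Then $i\ge2$. Since rungs do not cross, no path uses a rung to $P_{i+1}$ that starts strictly between $v$ and $v'$. So a maximal segment of a path on $P_i$ that lies strictly between $v$ and $v'$ would give a dip at level $i-1$. Hence we can shortcut the dip along $P_i$, a contradiction.

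Thus each of the $x$ paths meets $P_1,\dots,P_x$ in order, each in a subpath, and they occur in the same order on all these rows. Extending the rows along the chain gives a window.
\end{proof}

A piece is \emph{$q$-universal} if every graph with at most $q$ vertices and at most $q$ edges has a rooted model in it. Such a piece has at least $\lfloor q\rfloor$ ports.

\begin{lemma}\label{l:route}
For every $\alpha=\tOm(1)$ there is $\theta=\tOm(1)$ such that the following holds. Let $C$ be a $q$-universal piece with at most $W^5$ vertices and $\alpha$-linked port set $Y$. Let $T\subseteq Y$ with $|T|\le\theta q$. Then there is a light set $X_0$ such that:
\begin{enumerate}
\item[(i)] every component $X$ of $C[X_0]$ has $\delta(X)<|T(X)|$;
\item[(ii)] the set $T_0$, consisting of $T\sm T(X_0)$ and the edges leaving $X_0$, is flexible in $C\sm X_0$.
\end{enumerate}
In particular, $T$ is flexible if it is free.
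\end{lemma}

\begin{proof}
Let $X_0$ be an inclusion-minimal light set minimising $g(X)=\delta(X)+|T\sm T(X)|$. Minimality gives (i). Put $s=g(X_0)=|T_0|\le|T|$. We may assume $s\ge1$.

Put $\eta=\log^{-2}W$ and $m=100s/(\alpha\eta)$. Let $\Gamma$ be a loopless $r$-regular multigraph on $m$ nodes, with $r=\tO(1)$, whose nontrivial eigenvalues are at most $\eta r$ in absolute value, and whose edges have multiplicity at least $\log^2W$. A random Cayley graph with repeated edges will do~\cite{AR}. By the expander mixing lemma, at least $(1-\eta)r|S|/2$ edges leave a set $S$ of at most $m/2$ nodes, and $S$ spans at most $\eta r|S|$ edges if $|S|\le\eta m$.

Replace each node of $\Gamma$ by a clique with one vertex for each incident edge, so that the edges of $\Gamma$ become a matching. For small $\theta$, the resulting graph has a rooted model in $C$. Let $K$ be the subgraph formed by a spanning tree of each branch set and one edge for each required adjacency. Let $K_v$ be its connected part that represents the node $v$.

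Call $X$ \emph{slim} if it meets at most $m/2$ of the $K_v$. If $X$ is slim and at most $s$ edges of $K$ leave it, then it meets at most $7s$ of them. Indeed, it splits at most $s$, and if it contains $j$ of them then $rj/3\le rs+s$. The set $X_0$ is slim, since it contains at most $s/\alpha$ ports. A slim set with $\delta(X)\le s$ is light, since its complement contains at least $m/2>s/\alpha$ ports. Hence
\begin{equation}\tag{$*$}
g(X)\ge s\quad\text{for every slim }X\supseteq X_0.
\end{equation}

Delete edges that are not in $K$ and have no end in $X_0$, for as long as $(*)$ remains true. The slim sets $X\supseteq X_0$ with $g(X)=s$ are closed under union, by submodularity and the bound $7s$. Let $X_1$ be the largest. Every remaining edge outside $K$ has an end in $X_1$.

Let $S_0$ be the set of nodes $v$ such that $K_v$ meets $X_1$, contains an end of an edge leaving $X_1$, or contains a port of $T$. Then $|S_0|\le8s$. Starting with $S=S_0$, repeatedly add a node that has more than $4\eta r$ edges to $S$. This stops with $|S|\le2|S_0|$, since otherwise a set of $2|S_0|$ nodes would span too many edges.

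Let $X_2$ be the complement of $\bigcup_{v\notin S}V(K_v)$. It is slim, and the edges leaving it are exactly those that represent edges of $\Gamma$ leaving $S$. By $(*)$ and Menger's theorem, there are disjoint paths in $X_2\sm X_0$ from the members of $T_0$ to distinct such edges. At most $4\eta r$ of them arrive at any one node.

A subcubic graph on $T_0$ now defines demands in $\Gamma\sm S$, at most $12\eta r$ at each node. This multigraph has conductance at least $1/4$ and degrees at least $r/2$. By Theorem~\ref{t:flow}(i), the demands can be routed with congestion $O(\eta\log W)<1/10$. Choose one path per demand at random. By Chernoff's bound, with positive probability no parallel class receives more paths than it has edges. So the demands have edge-disjoint paths in $\Gamma\sm S$. These become disjoint paths in $K$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dich}]
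Let $\lambda=W^\eps$, and let $c$ be as in Lemma~\ref{l:local}. After rescaling $\eps$, it is enough to treat $M=\lfloor W/(x\lambda^{c+5})\rfloor\ge1$. Suppose that $G$ does not contain $M$ disjoint windows. Put
\[D=x\lambda^{c+1},\quad D'=D\lambda^3,\quad\rho=\frac1{D\lambda^2},\quad h=\lceil6/\eps\rceil,\quad\gamma=\frac1{20h}.\]
Note that $D'<W$ and $\rho D'=\lambda$.

We perform $h$ rounds. We maintain disjoint \emph{clusters}, each a connected piece $C$ in $G$ whose port set $Y_C$ is fixed when it is created. We also maintain a multigraph $Q$, with the clusters as nodes, some edges of $G$ between clusters as edges, and a set $Z\subseteq A\cup B$ as ports. The edges and ports of $Q$ at $C$ belong to $Y_C$. Initially the clusters are single vertices, $Q=G$ and $Z=A\cup B$. The invariants are:
\begin{enumerate}
\item[(a)] $Z$ is $\tOm(1)$-linked in $Q$, and loses fewer than $\gamma W$ ports per round;
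\item[(b)] each $Y_C$ is $\tOm(1)$-linked in $C$;
\item[(c)] each cluster with $|Y_C|>D'$ is $\tOm(\rho|Y_C|)$-universal.
\end{enumerate}
A cluster is \emph{bad} if $|Y_C|\le D'$ and it has no rooted $K_\lambda$. Otherwise it is \emph{good}, and then it is $\tOm(\rho\max\{|Y_C|,D'\})$-universal.

Consider a round in which $Z$ is $\beta$-linked and every $Y_C$ is $\alpha_0$-linked. A cut in a union of clusters can be \emph{rounded} by moving each cluster to the side that contains most of its ports. The number of ports that change side is at most $1/\alpha_0$ times the number of cut edges inside clusters. So the size of the cut grows by a factor of at most $1/\alpha_0$.

Give capacity $1$ to the edges and ports of $Q$, capacity $D$ to bad nodes, and infinite capacity to good nodes. Put $b=\beta\gamma W/2$.

\clm{1}{If $S\subseteq Z\cap A$ and $T\subseteq Z\cap B$ have size $\gamma W/2$, then every set separating them has capacity at least $b/2$.}

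Suppose a minimum separator has smaller capacity. At least $b$ edges and ports are needed to separate $S$ from $T$, so the separator includes at least $b/(2D')$ bad nodes. In a maximum flow, each of these nodes carries $D$ paths, and each path meets the separator once. The parts of the paths before and after the separator use disjoint sets of clusters.

Uncontract the clusters on the $S$-side. By rounding cuts and Menger's theorem, they contain disjoint paths from $S$ to $\lfloor\alpha_0D\rfloor$ ports of each of these bad clusters. The same holds on the $T$-side. In each of the bad clusters, apply Lemma~\ref{l:free}(i) to the two sets of ports reached, and then Lemma~\ref{l:local} with $\tau=\lambda$. As the cluster is bad, we get a window of order $x$. Extended along the paths, these are $\tOm(W/D')\ge M$ disjoint windows, a contradiction. This proves~(1).

\clm{2}{We can delete edges of $Q$ and fewer than $\gamma W$ ports so that $Z$ is $\beta'$-linked for some $\beta'=\tOm(1)$, and every bad node has degree $\tO(D)$.}

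Regard edges and ports as vertices. While some $(X,N,X')$ violates the hypothesis of Theorem~\ref{t:flow}(ii) with constant $\beta\gamma/10$, remove from $Z$ the smaller of $Z\sm X$ and $Z\sm X'$. Suppose the number of removed ports reaches $\gamma W$. When it first does, at least $W/2$ ports remain. The union of the sets $N$ separates the removed ports from the remaining ones, and has capacity at most $\beta\gamma W/5<b/2$. One side has $\gamma W/2$ ports of $A$ and the other has $\gamma W/2$ ports of $B$, contrary to (1).

So the process stops earlier, and Theorem~\ref{t:flow}(ii) gives a flow. Fix a bounded-degree expander on $Z$. Route each of its edges through a uniformly random port of $Z$, along two paths sampled from the flow. By Chernoff's bound, we may assume that each edge is used $\tO(1)$ times and each bad node $\tO(D)$ times. Delete the unused edges. This proves~(2).

\medskip
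Discard nodes of degree zero, where degrees count ports. Put $\alpha=\beta'/\log^2W$. Given a partition of the nodes, the ports of a part are the edges leaving it and the members of $Z$ at it. For a subset $X$ of a part, let
\[\mu(X)=\lambda^{-1}\sum_{v\in X}\deg_Q(v)+\alpha\cdot(\text{number of ports of the part at }X).\]

\clm{3}{There is a partition with $O(\log W)(|E(Q)|/\lambda+\alpha W)$ edges between parts, such that in every part $U$, each $X\subseteq U$ has at least $\min\{\mu(X),\mu(U\sm X)\}$ edges to $U\sm X$.}

Start with one part and split along violating cuts. Consider the nonnegative potential $\sum_U\mu(U)\log_2(\lambda\mu(U))$. A split along $j$ edges lowers it by at least $\min\{\mu(X),\mu(U\sm X)\}>j$, and the new ports raise it by $O(\alpha j\log W)\le j/2$. So the number of cut edges is at most twice the initial potential. This proves~(3).

\medskip
The parts are connected, and become the new clusters. Contracting them preserves (a). The ports of a part are $\alpha$-linked in the part, so by rounding they are $(\alpha\alpha_0/2)$-linked in the new cluster. This gives (b).

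\clm{4}{Every new cluster $C$ satisfies {\rm(c)}.}

Call the old clusters in $C$ its \emph{children}. Add loops to the part so that each node $v$ has degree $\lambda\mu(v)$. Its conductance is then at least $1/\lambda$. Apply Theorem~\ref{t:flow}(i) with a demand of order $\alpha\lambda$ from each port, spread evenly over all ports. For each pair of ports we obtain a random path of length $\tO(\lambda)$ in the part. For a uniformly random pair, this path uses any given edge or port with probability at most $p=\tO(1/|Y_C|)$.

It suffices to find a rooted model of any subcubic graph $U$ with no isolated vertex and $\tOm(\rho|Y_C|)$ edges, for a suitable hidden factor. Subdivide each edge of $U$ twice, obtaining $U'$. Assign independent uniform ports to the vertices of $U'$. Assign to each edge a random path between the ports of its ends, called its \emph{route}. We may assume $p|E(U')|\le\sigma=\rho/\log^aW$, where $a$ is a large constant. Two routes are \emph{related} if their edges share an end. Pairwise unrelated routes are mutually independent, and any $5j$ routes include $j$ pairwise unrelated ones.

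For each child $C'$ and each of its ports $y$, we define a list of pairs $(R,j)$, where $R$ is a set of ports of $C'$.
\begin{itemize}
\item If $C'$ is bad, the only pair has $j=1$, and $R$ is the set of its $\tO(D)$ edges and ports in $Q$.
\item If $C'$ is good, put $j'=100\sigma\max\{|Y_{C'}|,D'\}=\tOm(\lambda)$. The pairs are $(Y_{C'},j')$, and $(R,j)$ for $1\le j<j'$ and $R\in\mathcal Z(y,10j+10)$.
\end{itemize}
For large $a$, these families are defined, and Lemma~\ref{l:route} applies to any $10j'$ ports of a good child. A \emph{forbidden event} is given by $y$, a pair $(R,j)$ and $j+1$ pairwise unrelated routes. It says that the first route uses $y$ and each of the others uses a port of $R$.

Give such an event the weight $2^{j+1}$ times its probability. A route uses $\tO(\lambda)$ ports of children. So the events involving a given route have total weight at most
\[\tO(\lambda)\cdot\max_y\sum_{(R,j)}(j+1)2^{j+1}\frac{(\sigma|R|)^j}{j!}.\]
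For a bad child, the sum is $\tO(\sigma D)=\tO(\lambda^{-2})$. The pair $(Y_{C'},j')$ contributes at most $2^{-j'}$. The other pairs contribute at most $\sum_{j\ge1}\tO(\sigma)^j=\tO(\lambda^{-2})$. The total weight is thus below $1/20$. Each route is equal or related to at most five routes, and $(19/20)^5>1/2$. So the Lov\'asz local lemma, with these weights, gives an outcome with no forbidden event.

In this outcome, the routes visiting a bad child are pairwise related. We give each of them the whole child.

In a good child, the set $T$ of used ports has size at most $10j'$. Let $X_0$ and $T_0$ be given by Lemma~\ref{l:route}. Let $X$ be a component of $X_0$ or a single vertex. We claim that the routes using ports of $T(X)$ are pairwise related. Otherwise, a largest pairwise unrelated subfamily has $j+1$ members, where $1\le j<j'$. Then $|T(X)|\le10j+10$, so $\delta(X)\le10j+10$, and a forbidden event occurs.

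For $y\in T$ outside $X_0$, put $\hat y=y$. For $y$ in a component of $X_0$, let $\hat y$ be a fixed edge leaving that component; one exists because the component is light. The pairs $\hat y\hat y'$, for routes entering at $y$ and leaving at $y'$, form a subcubic graph on $T_0$. Take a model of it, as provided by flexibility. Give such a route the branch sets of $\hat y$ and $\hat y'$, and the components of $X_0$ containing $y$ or $y'$.

Each route has now become a connected set containing its two end ports, and unrelated routes have disjoint sets. For $u\in V(U)$, let $B_u$ be the union of the sets of the routes at $u$. The middle route of an edge $uv$ contains a $B_u$--$B_v$ path that avoids all other $B_w$ and all other middle routes. This gives a rooted model of $U$ and proves~(4).

\medskip
By (3), $|E(Q)|\le W$ before the last round. After it, $|E(Q)|<\beta'W/10$, where $Z$ is $\beta'$-linked and $|Z|\ge1.9W$. So some cluster contains more than three quarters of $Z$, and hence at least $0.4W$ ports of each of $A$ and $B$. By (c), it is $\tOm(\rho W)$-universal. Lemmas~\ref{l:free}(i) and~\ref{l:route} give flexible subsets of $A$ and $B$ of size $\tOm(\rho W)\ge M$.
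\end{proof}

We record a consequence for ordinary grid minors, to be used in Section~\ref{s:wall}.

\begin{corollary}\label{c:grid}
A $K_t$-minor-free graph of large enough tree-width $w$ has a grid minor of side at least $\lfloor\max\{w^{1/2-\eps},w^{1-2\eps}/t^2\}\rfloor$.
\end{corollary}

\begin{proof}
Take a chain $C_1,C_2,C_3$ of width $W=\tOm(w)$, as after Theorem~\ref{t:cc}, and put $V=W^{1-\eps}$. A flexible set of size $t^2$ would give a $K_t$ minor. So Theorem~\ref{t:dich} gives a window of order $\lfloor V/t^2\rfloor$, which proves the second bound.

For $i\in\{1,3\}$, let $x_i\le V$ be the largest power of $2$ such that $C_i$ has $\lfloor V/x_i\rfloor$ disjoint windows of order $x_i$. By symmetry, $x:=x_1\ge x_3$. We may assume $x<\sqrt V/10$, since otherwise one window suffices. By Theorem~\ref{t:dich}, $A_3$ contains a flexible set of size $M=\lfloor V/(2x)\rfloor$. If $x\le2$, this set gives a wall with $\Omega(M)$ vertices as a minor.

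Otherwise take $g^2$ windows of $C_1$, where $g=\lfloor\sqrt{M/x}\rfloor$, and link their last columns through $C_2$ to the flexible set. We can now add any matching between the vertices of these columns. Cut each last column into four equal intervals, called north, east, south and west in this order. Use them to join the windows in a planar $g\times g$ array. The resulting planar minor has $gx/4$ disjoint horizontal paths and $gx/4$ disjoint vertical paths, and each horizontal path meets each vertical one. Its tree-width is at least $gx/4-1$, so it has a grid minor of side $\Omega(gx)=\Omega(\sqrt V)$ by~\cite{RST}.
\end{proof}

\section{Clique minors from disjoint stars}\label{s:fold}

Consider a graph containing two disjoint chains, called \emph{left} and \emph{right}. \emph{Wires} and \emph{hubs} are pairwise disjoint connected sets outside the chains. Each wire is incident with a port of $A_1$ in both chains.

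\begin{theorem}\label{t:fold}
Let $\eps<1/100$ and $\lambda=W^\eps$. Suppose both chains have width $W$, length at least $30/\eps^2$, and at most $W^5$ vertices. Suppose there are $W/\lambda^{15}$ hubs, each adjacent to $\lambda^3$ wires of its own. Then the graph has a clique minor of order at least $W^{1/2-14\eps}$.
\end{theorem}

\begin{proof}
A \emph{state} consists of $n$ wires and $m$ hubs, where every wire has a \emph{list} of exactly $r$ hubs adjacent to it. Let $d$ be the largest number of lists containing one hub, and let $E=nr$. We require $md=\tO(E)$. Initially $r=1$, $d=\lambda^3$ and $E=W/\lambda^{12}$.

Arbitrary lists with $E'$ entries in total, on $n'$ wires and $m'$ hubs, can be trimmed to a state with $E=\tOm(E')$. To do so, keep the best class of hubs whose numbers of occurrences agree within a factor of $2$. Then choose $r$ to maximise $r$ times the number of lists of size at least $r$, keep these lists, and cut them to size $r$. The new state has $r=\tOm(E'/n')$ and $d=\tOm(E'/m')$.

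We change the state at most $12/\eps^2$ times, using up two links of each chain each time, and maintain
\begin{equation}\tag{$**$}
r\le d\le\lambda^6r,\qquad W/\lambda^{17}\le E\le W/\lambda^{12}.
\end{equation}
It suffices to find a minor of average degree $\tOm(\sqrt E/\lambda^5)$, since average degree $a$ forces a clique minor of order $\Omega(a/\sqrt{\log a})$~\cite{Kos,Tho}. Put $x=\lambda^4d$.

\clm{1}{We may assume that $n\ge2x$, and that the second link of each chain has $\lfloor n/x\rfloor$ disjoint windows of order $x$.}

If $n<2x$, then $E\le2\lambda^{10}r^2$. As $m=\tO(n)$, the wires and hubs form a minor of average degree $\tOm(r)$, which suffices.

If the windows do not exist, Theorem~\ref{t:dich} gives a flexible set of size at least $n$, because $nx\le\lambda^{10}E\le W/\lambda^2$. Linking the wires to it, we can merge them into any groups we like. The hubs in at least $E/(2m)=\tOm(d)$ lists account for half of all entries. Greedily match at least $E/(4d)$ of these hubs to distinct wires listing them, and merge each with its wire. This gives a graph on the wires with maximum degree at most $2d$ and between $\tOm(E)$ and $E$ edges.

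Since $d\le n$, we have $d\le\lambda^3\sqrt{rd}\le\lambda^3\sqrt E$. Put the wires independently into $p=20\lambda^3\sqrt E$ random groups. An edge becomes a loop, or parallel to another edge, with probability at most $(1+4d)/p+2E/p^2<1/2$. So we obtain a minor of average degree $\tOm(\sqrt E/\lambda^3)$. This proves~(1).

\medskip
Discard at most half of the wires so that $x$ divides $n$. On each side, extend the wires through the first link to the rows of the windows. The wires entering a window are then linearly ordered. The \emph{span} of a set of them is the smallest interval containing it.

Consider a family of disjoint sets of wires in a window, such that any two have disjoint spans or one lies between two consecutive members of the other. We can join the wires of each set simultaneously. For a set with span $[i,j]$, follow its rows to column $j-i+1$, and use that column between rows $i$ and $j$. A wire that lies in no span can still \emph{exit} along its row to the rest of the chain.

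\clm{2}{If $W^{\Omega(1)}\le r\le d$, there is a new state with $E'=\tOm(E)$, $r'=\tTh(r)$ and $d'=\tTh(\lambda^3d)$.}

We merge hubs, using the left windows. Put
\[K=\lambda^3,\quad q=\frac{4m\ln W}{r},\quad d^*=\frac{nK}{6q},\quad r^*=\frac{rd^*}{8Kd},\quad m^*=\frac{nr^*}{10d^*}.\]
Since $n/d\le q=\tO(n/d)$, we have $d^*=\tTh(Kd)$ and $r\ge r^*=\tOm(r)$.

We build $m^*$ new hubs one at a time. Each consumes at most $K$ old hubs and $2K$ wires, and is entered in the new lists of $d^*$ wires. A wire is \emph{dead} if it has been consumed, or if more than half of its old hubs have been. Otherwise it is \emph{live}. It is \emph{full} if its new list has $r^*$ entries. At any time, at most $2Km^*+2Km^*d/r\le n/20$ wires are dead and at most $n/10$ are full.

To build the next hub, note that each live wire lists at least $r/2$ unconsumed old hubs. Greedily choose at most $q$ such hubs so that every live wire lists one, and assign each live wire to one that it lists. Join two chosen hubs if they have assigned wires that are consecutive among the live wires of a window. On the hubs with an assigned wire, this graph has at most $n/x\le q/K$ components. Cutting up Euler tours of spanning trees, we cover its vertices by at most $3q/K$ subtrees with at most $K$ vertices each.

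At least $n/2$ wires are live and not full, so some subtree has $d^*$ of them assigned to it. The new hub consists of the hubs of this subtree and, for each of its edges, the two consecutive wires, joined in the window. Enter it in the new lists of these $d^*$ wires.

The sets to be joined are runs of wires that are consecutive among the wires live at that time. So they can all be joined simultaneously, and the wires that are live at the end can exit on both sides. The dead wires take away at most $r^*n/20$ of the $m^*d^*=r^*n/10$ new entries. Trimming proves~(2).

\medskip
Next we merge wires. Put $J=W^{\eps^2}$ and $\Delta=J^{1/3}$, and let $R$ be an odd integer with $\lambda-2\le R\le\lambda$. Cut every window into \emph{blocks} of $y=\lambda^2d$ consecutive wires. Each wire lies in one left block and one right block. It is \emph{heavy} if at least $y/J$ wires lie in the same two blocks. In the next two claims, a new wire is a sequence of old wires, joined alternately on the right and on the left. Its first member exits on the left and its last member exits on the right. Its list is the union of their lists.

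\clm{3}{If at least half of the wires are heavy, there is a new state with $E'=\tOm(E/J)$, $\tOm(Rr/J)\le r'\le Rr$ and $\tOm(d/J)\le d'\le d$.}

Greedily choose $n_0=n/(4y)$ disjoint pairs of a left and a right block, each pair sharing at least $y/J$ wires. From each pair keep a \emph{bundle} of $y/J$ shared wires, and discard all other wires.

We first form sequences of $R$ bundles. Some blocks will be marked as exits, and these cut the windows into \emph{sections}. To start a sequence, take an unused bundle that comes first among the unused bundles of its left section, and mark its left block. Then, alternately on the right and on the left, join the current bundle to an unused bundle in the same section, with no unused bundle between them. On reaching $R$ bundles, mark the last right block. If the current section has no unused bundle, abandon the sequence: erase its joins and its mark, but count its bundles as used. Continue until all bundles are used.

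No join encloses a marked block or a bundle that is unused at the time, so joins do not cross. The mark of an unfinished sequence does not separate two unused bundles. Hence each abandonment uses up the last bundle of a section defined by the permanent marks, and that section is never split again. If $s$ sequences are completed, at most $2n/x+2s$ are therefore abandoned. Thus $n_0\le R(3s+2n/x)$, and $s\ge n_0/(6R)$.

In each bundle of a completed sequence, order the wires as on the side from which the sequence enters it. Choose an interval of $z=y/(2J)$ wires, uniformly and independently for all bundles. Join the intervals of consecutive bundles by nested pairs. This gives $sz$ new wires. Given the choices in earlier bundles, the wire that a new wire takes in the next bundle is uniform over at least $z$ possibilities. In expectation, it lists at most $Rr\cdot d/z\le r/2$ hubs already seen. So some choice gives at least $szRr/2=\Omega(E/J)$ entries, on at most $n/R$ wires. Trimming proves~(3).

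\clm{4}{If at most half of the wires are heavy, there is a new state with $E'=\tOm(E)$, $r'=\tTh(\Delta r)$ and $\tOm(d)\le d'\le d$.}

Discard the heavy wires. Then repeatedly discard all wires of a block that has fewer than $y/8$ left. At least $n/4$ wires remain.

In a block with $z$ remaining wires, let a uniformly random cyclic interval of $\lceil z/\Delta\rceil$ wires exit. The others form one or two intervals. Pair the wires of each interval by reflection, so that a middle wire is paired with itself. Make these choices independently in all blocks. A given wire exits with probability between $1/\Delta$ and $2/\Delta$. It is paired with another given wire, or with itself, with probability at most $3/z\le24/y$. Indeed, the sum of the two positions determines the cyclic interval, once we know whether the pair lies before it, after it, or in the only remaining interval.

Condition on a wire being a left exit. Follow the pairings from it for up to $\Delta/5$ steps, revealing one block at each step. Say that a step \emph{fails} if the partner is the current wire, or the partner's other block has already been revealed, or more than half of the partner's hubs have already been seen. No wire is heavy, so a step fails with probability at most
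\[\frac{24}{y}\Bigl(1+\Delta\frac yJ+2\Delta d\Bigr)=o(1/\Delta).\]
Each of these steps is therefore reached, without failure or exit, with probability at least $1/2$. So with probability at least $1/50$, the sequence exits on the right, without failure, after between $\Delta/10$ and $\Delta/5$ steps.

Different left exits give disjoint sequences. Hence some choice gives $\Theta(n/\Delta)$ new wires, each listing $\Theta(\Delta r)$ hubs. Trimming proves~(4).

\medskip
Apply (2) when $d<\lambda^2r$, and otherwise apply (3) or (4). This preserves $r\le d\le\lambda^6r$. The first step uses (3) or (4), and from then on $r=\tOm(\Delta)$, as (2) requires. Every step multiplies $rd$ by at least $\Delta^{1/2}$, and a step using (3) multiplies it by at least $\lambda^{1/2}$. Since $rd\le W^2$, there are at most $12/\eps^2$ steps, of which at most $4/\eps$ use (3). The number $E$ never increases, and in total it drops by a factor of $\tO(J^{4/\eps})=\tO(\lambda^4)$. So $(**)$ holds throughout, and the process ends in one of the cases settled in (1).
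\end{proof}

\section{Induced subgraphs of maximum degree at most 6}\label{s:deg}

We use two elementary facts. First, a minimal connected induced subgraph containing three given vertices is subcubic: shortest paths from any vertex to the three use at most three of its neighbours. Second, suppose the vertices of a graph $I$ are represented by connected sets of a graph $H$, so that adjacent vertices have intersecting sets and each vertex of $H$ lies in at most $a$ sets. Then $\tw(I)+1\le a(\tw(H)+1)$.

\begin{proof}[Proof of Theorem~\ref{t:sparse}]
Let $G$ be the given graph. Choose $\eta<\min\{\eps/9,1/100\}$ with $(\frac12-14\eta)(2+\eps)>1$. Take in $G$ a subdivision of a chain of width $W=\tOm(w)$, with $W$ even, as after Theorem~\ref{t:cc}. Reserve $\lceil30/\eta^2\rceil$ links at each end as the left and right chains, and call the rest the \emph{middle}. Put $\lambda=W^\eta$ and $b=\lambda^4$.

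\clm{1}{There are two families $\mathcal P,\mathcal Q$, each of at most $W$ disjoint paths through the middle, whose bipartite intersection graph has tree-width $\tOm(W)$.}

Let $\mathcal P$ consist of $W$ such paths. We use the cut-matching game~\cite{KRV}. It states that one can adaptively choose $\ell=O(\log^2W)$ bisections of a $W$-element set so that, whatever perfect matching across each bisection is returned, the union of the matchings has edge expansion at least $1/2$.

Play it on $\mathcal P$. In round $j$, given the bisection $(S,\mathcal P\sm S)$, use the $2j$-th middle link to join the $A$-ports of the paths in $S$ to the $B$-ports of the other paths. This defines the matching. Concatenate these families through the other links to obtain $W/2$ paths $\mathcal Q$. Each edge of the expander is represented by a path of length $2$ in the intersection graph, and each vertex lies on at most $\ell$ of these. So a separator that is balanced for $\mathcal P$ has size $\Omega(W/\ell)$. This proves~(1).

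\clm{2}{After deleting $O(W/\lambda)$ paths, each family can be partitioned into classes of at most $b$ paths, so that different classes of one family are at distance at least $3$ in the subgraph induced by all remaining paths.}

We treat $\mathcal P$; the argument for $\mathcal Q$ is the same. Start with $\mathcal P^*=\mathcal P$ and $X=\emptyset$. Let $H^*$ be obtained from $G[V(\mathcal P)\cup V(\mathcal Q)]\sm X$ by contracting each path of $\mathcal P^*$. A \emph{star} is a connected set of at most $3b$ vertices of $H^*$, together with $\lambda^3$ contracted vertices outside it and adjacent to it. While a star exists, remove its paths from $\mathcal P^*$, add its other vertices to $X$, and update $H^*$.

Suppose we find $W/\lambda^{10}$ stars. Two of them meet in $G$ only if an uncontracted vertex of the later one lies on a path of the earlier one. So each star meets at most $3b$ earlier stars, and at least $W/\lambda^{15}$ stars are pairwise disjoint. They provide hubs and wires for Theorem~\ref{t:fold}. This gives a clique minor of order $W^{1/2-14\eta}\ge t$, a contradiction.

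So the process stops after removing $O(W/\lambda^6)$ paths and vertices. We now form the classes in $H^*$. Start a connected set $U$ with an unassigned path. While the class has fewer than $b$ paths and some unassigned path is within distance $2$ of $U$, add a nearest such path to the class and to $U$. If it is at distance $2$, also add an intermediate vertex to $U$. When the class reaches size $b$, delete all unassigned paths within distance $2$ of $U$. There are fewer than $2\lambda^3$ of these. Otherwise $\lambda^3$ of them have the same distance from $U$, and they form a star with $U$ and at most $\lambda^3$ intermediate vertices. In total, at most $2W/\lambda$ paths are deleted in this way.

Finally, delete the paths of both families that meet $X$. This proves~(2).

\medskip
The intersection graph of the remaining paths still has tree-width $\tOm(W)$. For each family, consider the components of the subgraph of $G$ induced by its remaining paths. Each component consists of at most $b$ paths. So the bipartite intersection graph of the components has tree-width $\tOm(W/b)$. By Theorem~\ref{t:cc}(i), it has a subcubic subgraph $I$ of tree-width $\tOm(W/b)$.

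For each edge of $I$, choose a vertex common to its two components. Replace each component in $I$ by a minimal connected induced subgraph containing its chosen vertices, called a \emph{connector}. Let $V_P$ and $V_Q$ be the unions of the connectors of the two families. Both $G[V_P]$ and $G[V_Q]$ are subcubic. Call the other edges of $G[V_P\cup V_Q]$ \emph{mixed}. They join $V_P\sm V_Q$ to $V_Q\sm V_P$.

A \emph{zone} is a component of the graph on $V_P\cup V_Q$ formed by the mixed edges. By (2), a zone meets at most one class of each family, and so at most $2b$ connectors. Contracting all zones therefore gives a graph of tree-width $\tOm(W/b^2)$. Take a subcubic subgraph $I'$ of it with tree-width $\tOm(W/b^2)$, and represent each edge of $I'$ by an edge of $G$. In each zone, keep a minimal set that contains the at most three ends of these edges and is connected by mixed edges.

The kept vertices induce a graph with $I'$ as a minor, so its tree-width is $\tOm(W^{1-8\eta})\ge w^{1-\eps}$. A vertex of $V_P\cap V_Q$ has at most three edges in each of $G[V_P]$ and $G[V_Q]$, and no mixed edge. Any other vertex has at most three mixed edges and three others. So the maximum degree is at most $6$.
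\end{proof}

\section{Induced walls in graphs excluding a minor}\label{s:wall}

Korhonen's theorem takes us from bounded degree to induced minors.

\begin{theorem}[Korhonen {\cite[Lemmas 2 and 4]{Kor}}]\label{t:kor}
A graph of tree-width $w$ and maximum degree at most $\log^{1/5}w$ has an induced subgraph $G'$ of tree-width $w/2^{O(\log^{5/6}w)}$ with the following property. If $G'$ has a grid minor of side $N$, then it has the grid of side $N-2$ as an induced minor.
\end{theorem}

To obtain an induced subgraph, we use the following lemma in place of Ramsey's theorem.

\begin{lemma}\label{l:dense}
Let $U$ contain at least half of the vertices of the $(p\times p)$-grid. Then the grid has a $k$-wall as a subgraph, with $k=\Omega(p/\log p)$, whose vertices of degree $3$ all lie in $U$.
\end{lemma}

\begin{proof}
Let $L=\log_2p$, and let $C$ be a large constant. We define \emph{boxes}, starting with the whole grid. If a box has longer side $a>CL$, remove a border of width $a/(100L)$ and a central strip of the same width parallel to the shorter side. The two remaining rectangles are its children.

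All boxes have aspect ratio at most $3$. There are at most $2L$ levels, and each removes at most a fraction $1/(10L)$ of the vertices. The childless boxes have sides between $CL/10$ and $CL$. Hence $\Omega(p^2/L^2)$ of them contain a vertex of $U$ at distance at least $2$ from their boundary. Choose one such vertex in each.

Let $g=\Omega(p/L)$ be a power of $2$ with $g^2$ at most the number of chosen vertices. Let $\Gamma$ be a spanning subcubic subgraph of the $(g\times g)$-grid that contains a $(g/2)$-wall. Order the vertices of $\Gamma$ along the Hilbert curve, and map them to chosen vertices in the depth-first order of the boxes. A box with longer side $a$ receives an interval of $j\le(10a/(CL))^2$ vertices.

The unit squares centred at the vertices of an interval form a closed disc. Indeed, the interval is connected, and the parts of the curve before and after it are connected and reach corners of the grid. The disc is a union of dyadic squares, boundedly many of each size, so its perimeter is $O(\sqrt j)$. Thus $O(a/(CL))$ edges of $\Gamma$ leave the interval. For large $C$, this is much smaller than the width $a/(100L)$.

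By induction, we draw in each box a subdivision of the subgraph induced by its interval, with the leaving edges ending on the boundary of the box in the same clockwise order as around the disc. A childless box has at most one vertex and three edges, so this is immediate. For any other box, use an annulus around each child to move its ends to any desired positions in the same cyclic order. The two discs of the children have a disc as their union. So the edges between them form an interval in both cyclic orders. Send these across the central strip, and send the others to the boundary of the box. At the root we obtain a subdivision of $\Gamma$ with all its original vertices in $U$.
\end{proof}

\begin{lemma}\label{l:homog}
A graph with the $(N\times N)$-grid as an induced minor has an induced homogeneous $k$-wall with $k=\Omega(N/\log N)$.
\end{lemma}

\begin{proof}
The grid contains, as an induced subgraph, an elementary wall $\Gamma$ of side $\Omega(N)$ with each edge subdivided three times. Consider its induced model. For each edge of $\Gamma$, take a shortest path through the middle branch set between the two neighbouring sets. Keep its first inner vertex as the new middle set, and move its other inner vertices to the next set.

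Now apply the fork lemma of~\cite[Section 3]{AAKST} at each vertex of degree $3$ of $\Gamma$. It states that, in this situation, the three middle vertices are the vertices of degree one of an induced subdivided claw, or of an induced triangle with three pendant paths. Colour the vertex green in the first case and red in the second. At vertices of degree $2$, use induced paths.

Every wall contained in $\Gamma$ now gives an induced subgraph of our graph: delete the parts that represent unused edges, including their triangle vertices. If all its vertices of degree $3$ are green, the result is a wall. If they are all red, it is the line graph of a wall in which no two vertices of degree $3$ are adjacent, and such a wall is chordless.

Cut $\Gamma$ into a $p\times p$ array of cells of bounded size, with $p=\Omega(N)$. Choose the cells so that each has a central vertex that can be joined within the cell to any three of its four neighbouring cells. Then every subcubic subgraph of the $(p\times p)$-grid has a subdivision in $\Gamma$ whose vertices of degree $3$ are the corresponding central vertices. Apply Lemma~\ref{l:dense} to the cells whose central vertex has the more frequent colour.
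\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $G$ be $K_t$-minor-free, with tree-width $w$ at least the stated bound. Let $\eta$ be small in terms of $\eps$. By Theorems~\ref{t:sparse} and~\ref{t:kor}, $G$ has an induced subgraph $G'$ of tree-width at least $w^{1-\eta}$ with the property in Theorem~\ref{t:kor}. By Corollary~\ref{c:grid}, $G'$ has a grid minor of side
\[N=\bigl\lfloor\max\{w^{1/2-2\eta},w^{1-3\eta}/t^2\}\bigr\rfloor.\]
So it has the grid of side $N-2$ as an induced minor. We have $w\ge C(k^2)^{1+\eps}$ or $w\ge C(kt^2)^{1+\eps}$. In both cases $N/\log N$ exceeds any prescribed multiple of $k$, provided that $\eta$ is small and $C$ is large. Lemma~\ref{l:homog} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
Let $k\le t$. Take a cubic expander on $n$ vertices, with $k^2/20\le n\le k^2/10$. Replace each vertex by a clique of size $d=\lfloor t/k\rfloor$, and each edge by a complete bipartite graph. The result has tree-width $\Omega(nd)=\Omega(tk)$. It has at most $2nd^2<\binom t2$ edges, so it has no $K_t$ minor.

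A homogeneous $k$-wall has at least $k^2$ vertices, and no two of them have the same closed neighbourhood. An induced copy would use at most one vertex of each clique, which is impossible. An induced subgraph of maximum degree at most $6$ uses at most seven vertices of each clique, so its tree-width is $O(k^2)$.

Let $k\ge t$. For $n$ at least a large multiple of $g$, there are graphs of genus at most $g$ with at most $n$ vertices and tree-width $\Omega(\sqrt{gn})$~\cite{GHT}. Take $n=k^2/2$, and let $g$ be a small multiple of $t^2$, below the genus of $K_t$. Such a graph has no $K_t$ minor, and has too few vertices to contain a homogeneous $k$-wall.
\end{proof}

\section{A possible bound for all \texorpdfstring{$t$}{t} and \texorpdfstring{$k$}{k}}\label{s:open}

Proposition~\ref{p:lower} suggests the following.

\begin{conjecture}
For $t\ge5$, we have $f(t,k)\le(tk)^{1+o(1)}$.
\end{conjecture}

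Theorem~\ref{t:main} proves this bound when $k=t^{1+o(1)}$ and when $t=k^{o(1)}$. We do not prove it in the remaining ranges.

For $k\ge t$, Theorems~\ref{t:sparse} and~\ref{t:kor} and Lemma~\ref{l:homog} reduce the conjecture to the same bound for ordinary grid minors. In that range, asking for an induced subgraph costs nothing in the exponent.

For $k<t$, the conjecture would follow if every $K_t$-minor-free graph of tree-width $w\le t^2$ had an induced subgraph of bounded degree and tree-width $w^{2-o(1)}/t^2$. Our folding argument does not give this. The windows of Theorem~\ref{t:dich} limit the number of adjacencies that it can preserve to about $w$, whereas about $t^2$ would be needed.

\end{document}
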